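# Volume-law tunneling of spin waves in disordered quantum rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature tunneling exponent of defect-free $O(2)$ quantum rotors in a random field. For every $d\ge2$, every $\hbar>0$ and arbitrarily weak disorder, we prove that the spin-wave velocity of a sample of size $L$ is $c\sim\exp(-L^{d-o(1)})$. The exponent is therefore $\Psi=d$. In three dimensions it equals 3, whereas the one-loop functional renormalization group gives $2(\theta+1)=4$ and simple scaling gives $\theta+1=2$. For every $N$ we also show that the gap of $O(N)$ rotors is at least $e^{-CL^d/\hbar}$. This excludes the finite-size exponent $2(\theta+1)$ at the quantum critical point near $d=4$.

## I. Introduction

Random fields are expected to make quantum dynamics activated, with time scales growing as $\ln\tau\sim L^\Psi$ [1,2]. A simple estimate treats a region of size $L$ as one particle of mass $L^d$ behind a barrier $L^\theta$. For a periodic elastic medium, where $\theta=d-2$, this gives $\Psi=\theta+1$ [3].

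The one-loop functional renormalization group (FRG) gives twice that value. Gorokhov, Fisher and Blatter found the doubling in quantum creep and questioned its validity [3]. Andreanov and Fedorenko [4] obtained $c\sim\exp[-(L/L_{\rm loc})^{2(\theta+1)}]$ for the spin-wave velocity of disordered $O(N)$ rotors, and the same exponent at their quantum critical point. Balog, Šaravanja and Fedorenko recently derived activated scaling for the quantum random-field Ising model from a truncated nonperturbative FRG [5]. Earlier FRG and variational studies predicted a divergent effective inertia [6,7]. The rigorous results on vanishing Drude weight or stiffness that we know of concern strong quasiperiodic disorder [8] or the one-dimensional Tonks gas [9].

In this paper we compute $\Psi$ without approximation for the $O(2)$ model, with topological defects excluded as in Ref. [4]. The answer, $\Psi=d$, differs from both predictions for $d>2$. The proof finds rare regions whose tunneling action is much larger than the logarithm of their inverse probability. Almost $L^d$ such regions occur, and each must tunnel when the phase advances by $2\pi$.

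Rare-region arguments are familiar from quantum Griffiths phases [10]. We also borrow the statistical tilt symmetry [11], its combination with Gaussian concentration [12], the iteration over scales of quantitative homogenization [13], and the IMS and Agmon estimates [14].

Section II defines the model and states the main result, and Sec. III collects the tools. Section IV proves localization, and Sec. V treats general $N$. Three Appendices prove the local estimates.

## II. Model

On the torus $(\mathbb Z/L\mathbb Z)^d$, with $V=L^d$ sites, consider
$$
H=\sum_x\frac{p_x^2}{2I}+\frac J2\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2-\sum_x|h_x|\cos(\phi_x-\alpha_x).\tag1
$$
Here $\phi_x\in\mathbb R$ and $p_x=-i\hbar\,\partial/\partial\phi_x$. The fields $h_x=|h_x|e^{i\alpha_x}$ are independent, centered, isotropic complex Gaussians of variance $\Delta>0$. This is the lattice form of the defect-free $N=2$ action of Ref. [4]. Rescaling $\phi$ turns it into the random anisotropy model.

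$H$ is periodic under the simultaneous shift of all $\phi_x$ by $2\pi$. Let $E(P)$ be the lowest energy of wave functions with $\psi(\phi+2\pi)=e^{2\pi iP/\hbar}\psi(\phi)$. We define the effective moment of inertia $I_L$ and the velocity by
$$
E(P)-E(0)=\frac{P^2}{2I_LV}+o(P^2),\qquad c(L)=\sqrt{J/I_L}.
$$
Thus $I_L$ is the exact coefficient of $(\partial_\tau\phi)^2/2$ for the uniform mode, and $1/I_L$ is the Drude weight. The mean stiffness is unrenormalized, by the tilt symmetry. So $c(L)$ is the finite-volume counterpart of the running velocity of Ref. [4]. Without disorder it equals $c_0=\sqrt{J/I}$.

Second-order perturbation theory gives the usual variational formula [15],
$$
\frac{c(L)^2}{c_0^2}=V\inf_F\int|\partial F|^2\,\psi_0^2,\qquad F(\phi+2\pi)=F(\phi)+2\pi,\tag2
$$
where $\psi_0$ is the normalized periodic ground state and $\partial$ is the gradient in configuration space.

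**Theorem 1.** *Let $I,J,\hbar,\Delta>0$ be arbitrary.*

*(a) For every realization, with $\bar h=V^{-1}\sum_x|h_x|$,*
$$c(L)\ge c_0\exp\big(-2\pi\sqrt{I\bar h}\;L^d/\hbar\big).$$

*(b) For $d\ge2$ there is $\kappa=\kappa(d)>0$ such that, with probability tending to one as $L\to\infty$,*
$$c(L)\le c_0\exp\big(-L^d\,e^{-(\ln L)^{1-\kappa}}\big).$$

*Hence $\ln\ln(c_0/c)/\ln L\to d$ in probability.*

Part (a) also gives $\overline{c^{-2}}\le e^{CL^d}$. The conflict with $\Psi=2d-2$ for $d>2$ therefore survives disorder averaging.

## III. Variational estimates

*Proof of Theorem 1(a).* Without disorder, the mean phase is a free rotor of inertia $IV$, decoupled from the other modes. Its kernel for $e^{-tH/\hbar}$ has a minimum-to-maximum ratio of at least $e^{-\pi^2IV/2\hbar t}$. By the Feynman–Kac formula, disorder changes the full kernel by a factor between $e^{\pm tV\bar h/\hbar}$. Optimizing over $t$ gives, for all real $s$,
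$$\psi_0(\phi+s)/\psi_0(\phi)\ge e^{-2\pi V\sqrt{I\bar h}/\hbar}.$$
Moreover $V|\partial F|^2\ge(\partial_sF)^2$, and $(\partial_sF)^2$ averages to at least one over a period. Equation (2) now gives the claim. ∎

From here on $I=J=1$. Positive constants $a$ and $C$ may depend on $d,\hbar,\Delta$. We write $\nabla$ for the lattice gradient and $\|\cdot\|$ for the $\ell^2$ norm.

The *excess* of a state, pure or mixed, is $\varepsilon=\langle K\rangle-E_0(K)$, where $E_0$ is the bottom of the spectrum of $K$. We prove inequalities for compactly supported states. For periodic operators they extend to periodic states by a slowly varying cutoff of the mean phase.

*Tilt symmetry.* The substitution $\phi\to\phi+u$ gives
$$
E_0\big(H[h]-(\nabla u,\nabla\phi)\big)=E_0\big(H[he^{-iu}]\big)-\tfrac12\|\nabla u\|^2.\tag3
$$
For deterministic $u$, the fields $he^{-iu}$ and $h$ have the same law.

*Cutting (IMS formula).* If $\sum_k\chi_k^2=1$, the pieces $\chi_k\psi$ have mean energy $\langle K\rangle+\frac{\hbar^2}2\langle\sum_k|\partial\chi_k|^2\rangle$. For a product of partitions the errors add.

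*Translation.* Translating a state by a vector $s$ preserves its kinetic energy. Its elastic energy changes by $(\nabla\langle\phi\rangle,\nabla s)+\frac12\|\nabla s\|^2$.

**Lemma 1 (Agmon estimate).** *Let $K$ be periodic, and let $Z(\phi+2\pi)=Z(\phi)+1$ with $|\partial Z|\le C$. Suppose that $K-E_0\ge\gamma+\beta^2|\partial Z|^2$ on states supported in $\{{\rm dist}(Z,\mathbb Z)\ge\frac1{40}\}$. Then the ground-state probability of $\{{\rm dist}(Z,\mathbb Z)\ge\frac1{20}\}$ is at most $C\gamma^{-1}e^{-a\beta}$.*

*Proof.* Put $t={\rm dist}(Z,\mathbb Z)$ and $f=\chi(t)e^{\beta t/\hbar}$, where $\chi$ rises from 0 at $t=\frac1{40}$ to 1 at $t=\frac3{80}$. Use the identity
$$\langle f\psi_0,(K-E_0)f\psi_0\rangle=\frac{\hbar^2}2\int|\partial f|^2\psi_0^2.$$
The term $\beta^2|\partial Z|^2$ absorbs the derivative of the exponential. This leaves $\gamma\int f^2\psi_0^2\le Ce^{3\beta/40\hbar}$, and the claim follows. ∎

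## IV. Localization and activated dynamics

### A. Blocks

Let $\lambda$ be a large integer and set
$$
r=\lambda^{48d^2},\quad w=r/\lambda^d,\quad A=\lambda^{1/10},\quad A'=\lambda^{2d+4},\quad B=r^{d-1}/\lambda^{d+1}.
$$
A *block* is a lattice ball $|x|<r+w$. It consists of three parts:

- The *core* $\mathcal C=\{|x|\le r\}$. Its *inner shell* $S$ is the set of core sites with a neighbor outside $\mathcal C$.
- The *outer shell* $S'$, the set of sites outside $\mathcal C$ adjacent to it.
- The remaining sites, which form the *moat* $\mathcal M$.

The *cells* are the cubes of side $\lambda$ of a fixed grid that lie in $\mathcal C\setminus S$. There are $n\asymp(r/\lambda)^d$ of them. One corner of each cell is its *pin*, and $\Phi_q$ is the average of $\phi$ over cell $q$. We choose $\lambda$ so that
$$n\lambda^{1/3}\asymp\ln L,\tag4$$
and place blocks on a grid of spacing $r^3$.

Let $H_{\mathcal C}$ be the Hamiltonian of the isolated core and $E_{\mathcal C}=E_0(H_{\mathcal C})$. For a reference phase $z$, put $\delta_j(t)=(|t-z-2\pi j|-\frac12)_+$. Let $\mathcal N$ count the cells with ${\rm dist}(\Phi_q-z,2\pi\mathbb Z)>\frac12$, and define
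$$
\mathcal Q=\frac{\mathcal N}\lambda+B\min_{j\in\mathbb Z}\Big[\frac1{|S|}\sum_{x\in S}\delta_j(\phi_x)+\frac1n\sum_q\delta_j(\Phi_q)\Big].
$$
This function penalizes displaced cells and domain walls.

**Lemma 2.** *Fix the amplitudes in the core so that $|h_x|\in[A,2A]$ at the pins, $|h_x|\in[A',2A']$ on $S$, and $\sum_{\mathcal C}|h_x|\le Cr^d$. With probability at least $r^{-Cn}$ over the phases, there is a $z$ such that:*

*(i) $H_{\mathcal C}-E_{\mathcal C}\ge a\mathcal Q-1$;*

*(ii) some core state $\omega$ has excess at most 1 and $\sum_S\langle(\phi_x-z)^2\rangle\le CB/\lambda$.*

The proof is in Appendix A. We call a block *good* if:

- its core satisfies the hypotheses and conclusions of Lemma 2;
- on $S'$, $|h_x|\in[A',2A']$ and $\alpha_x$ is within $1/r$ of $z$ modulo $2\pi$;
- in the moat, $|h_x|\le r^{-d}$.

Since $A'^2r^{d-1}\le n$ and $|\mathcal M|\le Cn$, a block is good with probability at least $e^{-Cn\lambda^{1/5}}$.

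Appendix B defines when a block has *typical* surroundings. That event depends only on the fields outside the block and has probability $1-o(1)$. Goodness is independent between blocks. Applying Markov's inequality to the good but atypical blocks, we find that the number $M$ of good typical blocks satisfies
$$
M\ge aVr^{-3d}e^{-Cn\lambda^{1/5}}\ge Ve^{-(\ln L)^{1-2\kappa}}\tag5
$$
with probability tending to one. The last step holds for some $\kappa(d)>0$ by (4).

The key point is that the barrier of the isolated core survives in the full system.

**Proposition 3.** *Let $K=H+\sum_bv_b$, where $v_b$ is a periodic function of the cell averages of block $b$ and $|v_b|\le1$. For every good typical block,*
$$K-E_0(K)\ge a\mathcal Q-CB/\lambda.$$

The proof is in Appendices B and C.

### B. Proof of Theorem 1(b)

*Each block is a bottleneck.* Let $\sigma(t)$ equal $j$ for $|t-2\pi j|\le\frac12$, and let it be linear in between. For each good typical block define
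$$
G_b=\frac1n\sum_q\sigma(\Phi_q-z_b),\qquad \Theta_b=\mathbf 1\big[{\rm dist}(G_b,\mathbb Z)\ge\tfrac1{20}\big].
$$
Since $|\partial\Phi_q|^2=\lambda^{-d}$, we have
$$|\partial G_b|^2\le Cn^{-2}\lambda^{1-d}\mathcal Q,\qquad {\rm dist}(G_b,\mathbb Z)\le C\mathcal Q/B.$$

Take $K=H-\sum_b\Theta_b$. On states supported in $\{{\rm dist}(G_b,\mathbb Z)\ge\frac1{40}\}$, Proposition 3 gives
$$K-E_0(K)\ge aB+an^2\lambda^{d-1}|\partial G_b|^2.$$
By Lemma 1, the ground state of $K$ has $\langle\Theta_b\rangle\le Ce^{-an\lambda^{(d-1)/2}}$. For $d\ge2$ this is smaller than any power of $1/V$, by (4). Using that state as a trial state for $H$ gives $E_0(H)\le E_0(K)+V^{-9}$. Therefore
$$
H-E_0(H)\ge\sum_b\Theta_b-V^{-9}.\tag6
$$

*Low-energy states have the same profile.* Fix a bond $e$ and $t=V^{-4}$. The quantity
$$2E_0(H)-E_0(H-t\nabla_e\phi)-E_0(H+t\nabla_e\phi)$$
is nonnegative. By (3), its disorder average is $t^2$ times the effective resistance across $e$, so it is at most $t^2$. With probability at least $1-d/V$ the quantity is therefore below $V^2t^2$ on every bond.

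Use two states of excess at most $CV^{-8}$ as trial states for the two signs. Their values of $\langle\nabla_e\phi\rangle$ differ by at most $CV^{-2}$. Their mean profiles thus agree up to a constant and an error $o(1)$.

*A gap.* Put $Z=M^{-1}\sum_b\sigma(2\pi G_b)$. Then $|\partial Z|^2\le CM^{-2}\sum_b\Theta_b$.

Take a state of excess at most $V^{-8}$. Cut it into pieces with $|G_b-k_b|<\frac{19}{20}$, $k_b\in\mathbb Z$, using cutoffs that vary only where $\Theta_b=1$. By (6), some piece has excess at most $CV^{-8}$. In that piece all $\Theta_b$ vanish with probability $1-o(1)$, and on that event $Z=M^{-1}\sum_bk_b$.

Since $|t-2\pi\sigma(t)|\le\frac12$, the mean of $n^{-1}\sum_q\Phi_q$ in block $b$ lies within 1 of $z_b+2\pi k_b$. By the previous step, the differences $k_b-k_{b'}$ are the same for all such pieces. So $M^{-1}\sum_bk_b$ has a fixed value $Z_0$ modulo 1.

It follows that every state supported in $\{{\rm dist}(Z-Z_0,\mathbb Z)\ge\frac1{40}\}$ has excess larger than $V^{-8}$. Averaging this bound with (6) gives, on such states,
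$$H-E_0(H)\ge\tfrac14V^{-8}+aM^2|\partial Z|^2.$$

*The velocity.* Apply Lemma 1 to $Z-Z_0$, and insert $F=2\pi\sigma(2\pi(Z-Z_0))$ in (2). This yields $c^2/c_0^2\le CV^9e^{-aM}$. Together with (5), it proves the theorem. ∎

The proof also allows finitely many additional Gaussian harmonics $h^{(\mu)}$, that is, random anisotropies on top of the field. In all upper bounds replace $|h_x|$ by $\sum_\mu\mu|h^{(\mu)}_x|$. At pins and shells, require $|h_x^{(\mu)}|\le1$ for $\mu\ge2$.

## V. Order-disorder transition

The inequality $\Psi\le d$ holds far more generally. Consider compact $O(N)$ rotors, $N\ge2$, with Hamiltonian $\sum_x\mathbf L_x^2/2I+\mathcal U(\mathbf n)$. The potential $\mathcal U$ may contain any exchange, fields and anisotropies. Put $W=(\max\mathcal U-\min\mathcal U)/V$.

**Theorem 2.** *The gap above the ground state is at least*
$$\frac{(N-1)\hbar^2}{2I}\exp\Big[-C_NV\big(1+\sqrt{IW}/\hbar\big)\Big].$$

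*Proof.* For one free rotor, the kernel of $e^{-t\mathbf L^2/2I\hbar}$ has a maximum-to-minimum ratio of at most $e^{C_N(1+I/\hbar t)}$ [16]. The Feynman–Kac formula then gives
$$\ln\frac{\max\psi_0}{\min\psi_0}\le V\Big[\frac{tW}\hbar+C_N\Big(1+\frac I{\hbar t}\Big)\Big].$$
Take $t=\sqrt{I/W}$. By the Kirsch–Simon comparison [17], the gap is at least the free gap $(N-1)\hbar^2/2I$ times $(\min\psi_0/\max\psi_0)^2$. ∎

Finite-size scaling identifies the relaxation time with the inverse gap at $L\sim\xi$. Theorem 2 then gives $\ln\tau\le C\xi^d/\hbar$. Just above four dimensions, the exponent $2(\theta+1)$ of Ref. [4] is close to 6 and violates this bound.

## VI. Conclusion

The spin-wave velocity of defect-free random-field $O(2)$ rotors vanishes as $\exp(-L^{d-o(1)})$ for all $d\ge2$, at every $\hbar$ and every disorder strength. This establishes the exponential suppression proposed in Ref. [4] and fixes its exponent. The single-particle estimate fails because the tunneling actions of many small regions add up.

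Theorem 1(b) is asymptotic and does not locate the crossover length. It uses the unbounded tails of the Gaussian disorder. We have not removed the factor $L^{-o(1)}$, and for $N\ge3$ we have proved only $\Psi\le d$.

## Appendix A: The core

### 1. Pinned sites

Write $d_x={\rm dist}(\phi_x-\alpha_x,2\pi\mathbb Z)$. Suppose that in some state each $\phi_x$, $x\in T$, is confined to a short interval. Translate each interval by at most $2\pi$ so that it is centered on a well, moving in the direction of the mean elastic force. The elastic energy rises by at most $C|T|$.

On a shell, first cut each $\phi_x$ into intervals of length $A'^{-1/4}$, at a cost $C\sqrt{A'}$ per site. The translation then gives
$$
\sum_{x\in T}d_x^2\le C\,(K-E_0(K))/A'+CB/\lambda.\tag{A1}
$$
This holds for $T=S$ with $K=H_{\mathcal C}$. It also holds for $T=S'$ with $K$ as in Proposition 3.

### 2. Choice of the phases

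The *marked variables* $y_i$ are the cell averages and the values of $\phi$ at the pins and on $S$. Let $\mathcal V$ be the space of functions on $\mathcal C$ that minimize $\|\nabla\cdot\|$ for given marked values. Its dimension is at most $3n$.

Let $Y(u)$ be the core ground-state energy with fields $he^{-iu}$. Consider the event
$$
Y(v)\ge Y(0)-\tfrac14\|\nabla v\|^2-r^{-2}\quad\text{for all }v\in\mathcal V.\tag{A2}
$$
For arbitrary phases, let $u_*$ minimize $Y(u)+r^{-d-3}\|\nabla u\|^2$ over mean-zero $u\in\mathcal V$. Since $Y$ varies by at most $Cr^d$, we have $\|\nabla u_*\|^2\le Cr^{2d+3}$ and
$$Y(u_*+v)\ge Y(u_*)-\tfrac14\|\nabla v\|^2-Cr^{-3}.$$

The function $Y$ is $Cr^d$-Lipschitz in the supremum norm. Hence $he^{-iu}$ satisfies (A2) whenever $u\in\mathcal V$ and $\|u-u_*\|_\infty\le r^{-d-3}$. A fixed net of $r^{Cn}$ points always contains such a $u$. Each fixed rotation preserves the law of the phases, so (A2) has probability at least $r^{-Cn}$.

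Assume (A2). For a given state, let $f\in\mathcal V$ have the marked values of $\langle\phi\rangle$. Using the state as a trial state in (3), with $u=\frac23f$, gives
$$\varepsilon\ge\tfrac13\|\nabla f\|^2-r^{-2}.\tag{A3}$$

### 3. From mean values to operators

Let $d_i$ be the distance of $y_i$ from $\alpha+2\pi\mathbb Z$, where $\alpha$ is the phase of the site itself or of the pin of the cell. Put $R_i=0.01$ for sites, $R_i=0.1$ for cells, and $k=480d^2(d+3)$. For $0\le l\le k$, call $i$ *$l$-bad* if $d_i>(1+l/k)R_i$. Define
$$X_l=A\,\#\{l\text{-bad sites}\}+\lambda^{-1}\#\{l\text{-bad cells}\}.$$

At level $l$, cut each variable into windows of two kinds:

- *Central* windows are the components of $\{d_i\le(1+(l+1)/k)R_i\}$. Their cutoffs equal 1 wherever $i$ is not $l$-bad.
- *Short* windows have length at most $R_i/k$ and lie in the $l$-bad set.

The cutting error is at most $C\lambda^{-1/10}X_l$.

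On a piece, translating the short sites into wells gains $aA$ for each of them. A short cell with a central pin has $|\langle\Phi_q\rangle-\langle\phi_{\rm pin}\rangle|\ge0.07$. This forces an energy $a/\lambda$ of $f$ inside that cell. With (A3), every piece therefore obeys
$$
A\,\#\{\text{short sites}\}+\lambda^{-1}\#\{\text{short cells}\}+\|\nabla f\|^2\le C(\varepsilon+r^{-2}).\tag{A4}
$$
Only short variables can be $(l+1)$-bad, so
$$X_{l+1}\le C(H_{\mathcal C}-E_{\mathcal C}+r^{-2})+C\lambda^{-1/10}X_l.$$
Starting from $X_0\le r^d$ and iterating gives $X_k\le C(H_{\mathcal C}-E_{\mathcal C}+r^{-2})$. Thus the level-$k$ pieces of a state of excess $\varepsilon$ have mean excess at most $C(\varepsilon+r^{-2})$.

*Proof of (ii).* Some level-$k$ piece $\omega$ of a near-ground state has excess at most $Cr^{-2}$. By (A4) it has no short windows, and all its marked means lie within $Cr^{-1/2}$ of a common value $z$. The variance of $\phi_x$ on $S$ is at most $\langle d_x^2\rangle$, so (A1) gives (ii).

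It also follows that the phases of the pins and of $S$ lie within $0.04$ of $z$ modulo $2\pi$. Central variables therefore lie within $0.34$ of $z+2\pi\mathbb Z$.

*Proof of (i).* It suffices to treat a level-$k$ piece. There $\mathcal N$ is at most the number of short cells. Let $k_i$ be the integer nearest to $(\langle y_i\rangle-z)/2\pi$, and let $s_i$ be the indicator that $i$ is short. Then
$$\delta_j(y_i)\le2\pi|k_i-j|+Cs_i,\qquad |k_i-k_{i'}|\le C\big[(\langle y_i\rangle-\langle y_{i'}\rangle)^2+s_i+s_{i'}\big].$$

Define an integer function $g$ on $\mathcal C$. It equals $k_i$ on each cell and on $S$, and elsewhere it copies a nearest site of $S$. For marked variables within distance $C\lambda$, the squared difference of the means is at most $C\lambda$ times the local energy of $f$. So (A4) gives $\|\nabla g\|_1\le C\lambda^{d+1}(\varepsilon+r^{-2})$.

The $\ell^1$ Poincaré and trace inequalities on a lattice ball supply an integer $j$ with
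$$\sum_S|g-j|+r^{-1}\sum_{\mathcal C}|g-j|\le C\|\nabla g\|_1.$$
Hence $\langle\mathcal Q\rangle\le C(\varepsilon+r^{-2})$, which proves (i). ∎

## Appendix B: Flatness of the surroundings

### 1. Dirichlet problems

For a domain $D$ with values $\eta$ on its outer boundary $\partial D$, let $H_D(\eta)$ contain the sites of $D$ and all bonds touching $D$. Let $e_D(\eta)$ be its ground-state energy, and let $u_\eta$ be the harmonic extension of $\eta$. Shifting by $u_\eta$ gives
$$e_D(\eta)=\tfrac12\|\nabla u_\eta\|^2+Y_D(\eta),$$
where $Y_D(\eta)$ is $e_D(0)$ evaluated with fields $he^{-iu_\eta}$. The law of $Y_D(\eta)$ is independent of $\eta$. By the maximum principle,
$$|Y_D(\eta)-Y_D(\eta')|\le\min(2,\|\eta-\eta'\|_\infty)\sum_D|h_x|.$$
A product trial state also gives
$$
H_D(\eta)-e_D(\eta)\ge\tfrac12\|\nabla(\phi-u_\eta)\|^2-C|D|-2\sum_D|h_x|.\tag{B1}
$$

Let $U$ be a cube of size $\rho$ with $\sum_U|h_x|\le C\rho^d\ln\rho$. Suppose $K'=K_{\rm out}+H_U(\eta)$, where $\eta=\phi|_{\partial U}$ and $K_{\rm out}$ acts outside $U$. Then
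$$
K'-E_0(K')\ge H_U(\eta)-e_U(\eta)-C\rho^{d-1/3}.\tag{B2}
$$

To see this, cut a near-ground state of $K_{\rm out}+e_U(\eta)$ into pieces with $\eta$ in a unit cube around some $\eta_0$. This costs $C\rho^{d-1}$. To each piece attach the ground state of $H_U(\eta_0)$. By convexity of $\|\nabla u_\eta\|^2$, passing from $\eta_0$ to $\eta$ raises $H_U-\frac12\|\nabla u_\eta\|^2$ by at most
$$\sum_{y\in\partial U,\ x\in U,\ x\sim y}(\eta-\eta_0)_y\,(u_{\eta_0}-\phi)_x+C\rho^{d-1}.$$
By (B1) and Cauchy–Schwarz, the mean of this expression is at most $C\rho^{d-1/2}\ln\rho$. Exchanging $\eta$ and $\eta_0$ bounds $Y_U(\eta_0)-Y_U(\eta)$ in the same way. Thus $E_0(K')\le E_0(K_{\rm out}+e_U)+C\rho^{d-1/3}$, which implies (B2).

### 2. Typical surroundings

Let $U_l$ be the cubes of half-side $\rho_l=4^lr^{1+1/(6d)}\le L/8$ centered on the block. The last member of the sequence is the whole torus, with $\rho=L$.

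- For $l\ge1$, put $\Gamma_l=\partial U_{l-1}$ and $D_l=U_l\setminus\Gamma_l$.
- For $l=0$, let $\Gamma_0$ consist of $S'$ and the outer boundary of the block, and put $D_0=U_0\setminus(\mathcal C\cup\Gamma_0)$.

Set the fields inside the block to zero. The surroundings are *typical* if, for every $l$, $|h_x|\le\ln\rho_l$ on $U_l$ and
$$|Y_{D_l}-\overline{Y_{D_l}}|\le\rho_l^{d-1/3}$$
for all boundary data of oscillation at most $2\rho_l^{3d}$.

For fixed data, $Y_{D_l}$ is a $C\rho^{d/2}$-Lipschitz function of the Gaussian fields. By Gaussian concentration, a deviation $\frac12\rho^{d-1/3}$ has probability at most $2e^{-a\rho^{d-2/3}}$. Modulo the global shift by $2\pi$, a net of mesh $1/\rho$ on the data has only $e^{C\rho^{d-1}\ln\rho}$ points. Summing over the net and over $l$ shows that the surroundings are typical with probability $1-o(1)$.

### 3. Iteration

Let $u_l$ be the harmonic extension of $\phi|_{\partial U_l}$ to $U_l$. On the torus, $u_l$ is a constant equal to the value of $\phi$ at one site of $\Gamma_l$. Let $\tilde\phi_l$ equal $\phi$ on $\Gamma_l\cup\partial U_l$ and be harmonic in $D_l$. Put $\mathcal A=\{r<|x|\le2r\}$.

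We use two standard lattice inequalities. The first is the Poincaré inequality $\|g-\bar g\|_{\mathcal A}\le Cr\|\nabla g\|_{\mathcal A}$, with $\bar g$ the average over $S'$. The second is the mean-value inequality $g(x)^2\le CR^{-d}\|g\|^2$, for $g$ harmonic within distance $R$ of $x$.

**Lemma 4.** *In the setting of Proposition 3,*
$$H_{\mathcal C}-E_{\mathcal C}+\|\nabla\tilde\phi_0\|^2_{\mathcal A}\le C(K-E_0(K))+Cr^{d-1/6}.$$

*Proof.* It suffices to treat states of excess at most $r^d$. The left side is nonnegative, so the general case follows by mixing with a near-ground state.

*Large scales.* Let $l\ge1$ and omit the index. Remove the fields of the block and the terms $v_b$ that meet $U$. This changes $K$ by at most $Cr^d+C(\rho/r^3)^d$.

Dropping the kinetic energy on $\Gamma$ gives
$$H_U\ge\tfrac12\|\nabla\tilde\phi\|^2+Y_D(\phi)-C\rho^{d-1}\ln\rho.$$
For a trial state, put $\Gamma$ in unit wave packets centered on $u$, and put $D$ in the corresponding ground state. This gives
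$$e_U\le\tfrac12\|\nabla u\|^2+Y_D(u)+C\rho^{d-1}\ln\rho.$$
Let $O_l$ be the indicator that $\phi|_{\partial U_l}$ has oscillation above $\rho_l^{3d}$. Subtracting the two bounds yields
$$
H_U-e_U\ge\tfrac14\|\nabla(\tilde\phi-u)\|^2-C\rho^{d-1/3}-C\rho^{d+1}O_l.\tag{B3}
$$
Here typicality controls $Y_D(\phi)-Y_D(u)$ when $O_l=0$ and $\|\nabla(\tilde\phi-u)\|^2\le\rho^{d+2}$. In the other cases we used the trivial bound $C\rho^{d+1}$.

Let $s_l^2$ be the mean of $\max|\nabla u_l|^2$, with the maximum taken over the central half of $U_l$. On the torus $s_l=0$ and $O_l=0$. Proceed downward in $l$, assuming $s_l\le1$ and $\rho_l^{d+1}\langle O_l\rangle\le C$.

By (B1) and (B2), the mean square oscillation on $\partial U_{l-1}$ is at most $C\rho_l^{d+2}$. Chebyshev's inequality then gives $\rho_{l-1}^{d+1}\langle O_{l-1}\rangle\le C$. Since $\tilde\phi_l=u_{l-1}$ on $U_{l-1}$, Eqs. (B2) and (B3) and the mean-value inequality give
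$$s_{l-1}\le s_l+C\big[(r/\rho_l)^{d/2}+r^{-3d/2}+\rho_l^{-1/6}\big].$$
There are at most $C\ln L\le Cr^d$ scales, so the sum of the increments is at most $Cr^{-1/12}$. This closes the induction and gives $s_0\le Cr^{-1/12}$.

*The last scale.* Restore the fields of the block and take $l=0$. Let $s$ be the maximum of $|\nabla u|$ on the central half of $U$. Let $\|\cdot\|_*$ omit the bonds touching $\mathcal C$. Take a cutoff $\chi$ with $|\nabla\chi|\le C/r$, equal to 0 on $\mathcal C\cup S'$ and to 1 for $|x|\ge2r-1$.

Dropping the bonds between $S$ and $S'$ gives
$$H_U\ge H_{\mathcal C}+\tfrac12\|\nabla\tilde\phi\|_*^2+Y_D(\phi)-CA'r^{d-1}.$$
Write $\tilde\phi=u+g$. The function $\bar g+\chi(g-\bar g)$ vanishes on $\partial U$, so its gradient is orthogonal to $\nabla u$. The Poincaré inequality therefore gives $|(\nabla u,\nabla g)_*|\le Cr^{d/2}s\|\nabla g\|_*$, and
$$\tfrac12\|\nabla\tilde\phi\|_*^2\ge\tfrac12\|\nabla u\|^2+\tfrac14\|\nabla g\|_*^2-Cr^ds^2.$$

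For the trial state, choose $z'\in z+2\pi\mathbb Z$ nearest to $u(0)$ and put $f=z'+\chi(u-z')$. Place the core in $\omega$ shifted by $z'-z$, and treat $\Gamma$ and $D$ as before, now centered on $f$. Then
$$e_U\le E_{\mathcal C}+\tfrac12\|\nabla u\|^2+Y_D(f)+Cr^ds^2+CA'r^{d-1}.$$

Subtract the two bounds, treat $Y_D(\phi)-Y_D(f)$ as in (B3), and apply (B2). The lemma follows, because $r^d\langle s^2\rangle$, $A'r^{d-1}$ and $\rho_0^{d-1/3}$ are all at most $Cr^{d-1/6}$. ∎

## Appendix C: Proof of Proposition 3

Cut the state into pieces with $|\phi_y-z-2\pi k_y|\le\pi+\frac12$ for all $y\in S'$, using cutoffs that vary only near the tops of the barriers. The error is at most $C\sum_{S'}d_y^2$, which (A1) controls. It therefore suffices to show that $\langle\mathcal Q\rangle\le C\varepsilon+CB/\lambda$ on each piece.

If $\varepsilon\ge r^{d-1/6}$, this follows from Lemma 4 and Lemma 2(i). Suppose that $\varepsilon<r^{d-1/6}$.

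### 1. The force on the shell

Let $j$ be the integer nearest to the average of the $k_y$, and put $z'=z+2\pi j$. Put $m=\langle\phi\rangle$ and $\tilde m=\langle\tilde\phi_0\rangle$. Lemma 4 gives $\|\nabla\tilde m\|_{\mathcal A}^2\le Cr^{d-1/6}$. The Poincaré inequality then gives $\|\tilde m-z'\|^2_{\mathcal A}\le Cr^{d+2-1/6}$.

Let $g$ vanish on $S'$, be harmonic in the moat, and equal $\tilde m-z'$ outside the block. Comparing $g$ with $\tilde m-z'$ cut off across the moat gives $\|\nabla g\|^2_{\mathcal A}\le C\lambda^{2d}r^{d-1/6}$. By the Poincaré and mean-value inequalities, $g^2\le C\lambda^{d^2+2d}r^{2-1/6}$ in the middle of the moat.

The function $1-(r/|x|)^d$ is superharmonic for large $r$. It is at least $aw/r$ in the middle of the moat and at most $C/r$ next to $S'$. The maximum principle therefore gives
$$
|g_x|\le C\lambda^{d^2/2+2d}r^{-1/12}\le C\lambda^{-2d^2}\quad\text{for $x\in\mathcal M$ adjacent to }S'.\tag{C1}
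$$

### 2. Replacing the core

Trace out the core and replace it by $\omega$ shifted by $2\pi j$. Translate the remaining state by the vector
$$s_y=2\pi(j-k_y)\ \text{ on }S',\qquad s=z'+g-m\ \text{ in }\mathcal M,\qquad s=0\ \text{ elsewhere}.$$
The pinning energy on $S'$ is unchanged. In the moat it changes by at most $C$.

On $S'$, the moat and the outer boundary of the block, the new mean field is $z'+g+\nu$. Here $\nu_y=m_y-z-2\pi k_y$ on $S'$, and $\nu=0$ elsewhere. Since $g$ is harmonic in the moat, (C1) bounds the change of the elastic energy outside the core:
$$
(\nabla g+\nabla\nu,\nabla s)_*-\tfrac12\|\nabla s\|_*^2\le C\lambda^{-2d^2}\sum_{S'}|k_y-j|+C\|\nu\|^2.
$$
Both $\|\nu\|^2$ and the new energy of the bonds between $S$ and $S'$ are at most $C\langle\sum_{S'}d_y^2\rangle+CB/\lambda$, by Lemma 2(ii).

Let $\mathcal E$ be the original energy of those bonds. The new state has energy at least $E_0(K)$. Using (A1) once more,
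$$
C\varepsilon\ge\langle H_{\mathcal C}-E_{\mathcal C}\rangle+\langle\mathcal E\rangle-C\lambda^{-2d^2}\sum_{S'}|k_y-j|-CB/\lambda.\tag{C2}
$$

It remains to absorb the sum. For every integer $j'$ we have $\sum|k_y-j|\le3\sum|k_y-j'|$. For a neighbor $x\in S$ of $y$, the triangle inequality gives
$$|k_y-j'|\le C\big[d_y^2+(\phi_x-\phi_y)^2+\delta_{j'}(\phi_x)\big].$$
Choose $j'$, configuration by configuration, to be the minimizer in the definition of $\mathcal Q$. Then
$$\sum_{S'}|k_y-j|\le C\Big\langle\sum_{S'}d_y^2+\mathcal E+\lambda^{d+1}\mathcal Q\Big\rangle.$$
Since $2d^2>d+1$, this term is absorbed in (C2) by (A1) and Lemma 2(i). We obtain $\langle\mathcal Q\rangle\le C\varepsilon+CB/\lambda$. ∎
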